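\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\qn}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
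\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Sing}{Sing}

\title[Jordan form of the monodromy of Lê-Yomdin singularities]{The Jordan form of the monodromy of\\ Lê-Yomdin singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Jordan form of the monodromy of a Lê-Yomdin singularity $f_m+f_{m+k}+\cdots$ is determined in every dimension, for every $k\geq1$ and for arbitrary weights. The Jordan blocks of size at least three depend only on the local monodromies of the tangent cone. The number of blocks of size two involves one global invariant, the Alexander polynomial. This extends Artal's theorem for superisolated surfaces and Martín-Morales' computation for the eigenvalue~$1$.

The result is deduced from a formula in which the tangent cone is arbitrary, even non-reduced, and $f_{m+k}$ is transversal to its singularities. The Jordan blocks are then counted by Betti numbers and Euler characteristics of the primitive parts of the vanishing cycles of the tangent cone.

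As applications, Lê-Yomdin singularities with finite monodromy are characterized, and tangent cones with the same local singularities but different Alexander polynomials are shown to give different embedded topological types for all~$k$.
\end{abstract}

\maketitle
\tableofcontents

\renewcommand{\theequation}{I.\arabic{equation}}
\section*{Introduction}

Let $F:(\CC^{n+1},0)\to(\CC,0)$ have an isolated singularity and let $\cF$ be its Milnor fiber. The characteristic polynomial of the monodromy of $H^n(\cF,\CC)$ is read from Euler characteristics of the strata of a resolution. The Jordan form is a finer invariant of the embedded topological type, and it is known for few families of singularities. We denote by $J_r(\zeta)$ the number of Jordan blocks of size $r$ with eigenvalue~$\zeta$.

Write $F=f+g+\cdots$, where $f$ and $g$ are the first two nonzero homogeneous parts, of degrees $m$ and $m+k$, and let $C\subset\PP^n$ be the hypersurface defined by~$f$. The germ is a \emph{Lê-Yomdin singularity} if $g$ does not vanish at any singular point of $C$, and it is \emph{superisolated} if moreover $k=1$. For $n=2$ and $k=1$, Artal~\cite{Artal} computed the Jordan form and found that it depends on the position of the singular points of $C$. This disproved a conjecture of Yau. For general $k$ the characteristic polynomial has long been known~\cite{Siersma,GZLM}. The problem of finding the Jordan form was taken up for surfaces by Martín-Morales, who constructed embedded $\QQ$-resolutions~\cite{MM14} and obtained the blocks of size two for the eigenvalue~$1$~\cite{MM15}. To our knowledge, no general formula was available for the other eigenvalues when $k>1$, for $n>2$, or for the weighted Lê-Yomdin singularities of~\cite{ABLM}.

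This paper solves the problem in all these cases. Let $j_r(\lambda)$ be the total number of Jordan blocks of size $r$ and eigenvalue $\lambda$ in the monodromies of the singular points of $C$, and let $a(\zeta)$ be the multiplicity of the eigenvalue $\zeta$ on $H^{n-1}(f^{-1}(1),\CC)$. For $n\geq2$ and $r\geq 2$ we prove that
\begin{equation}\label{eq:intro}
J_r(\zeta)=\sum_{\substack{\lambda^k=\zeta^{m+k}\\ \lambda\neq\zeta}} j_r(\lambda)+
\begin{cases}
0&\text{if }\zeta^m\neq1,\\
j_{r-1}(\zeta)&\text{if }\zeta^m=1,\ r\geq3,\\
j_1(\zeta)-a(\zeta)&\text{if }\zeta^m=1,\ r=2.
\end{cases}
\end{equation}
The characteristic polynomial then gives $J_1(\zeta)$. The weighted version is Theorem~\ref{thm:WLY}.

Both are special cases of Theorem~\ref{thm:main}, where no condition is imposed on $f$. That theorem applies, for instance, to every homogeneous $f$ and a general $g$ of any higher degree. The local monodromies are replaced by the primitive parts of the perverse sheaf of vanishing cycles of $f$. All our results concern the monodromy with complex coefficients; the integral monodromy is not treated.

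The proof has two steps. The Jordan form is encoded by the weight filtration of $H^n(\cF)$, so it can be recovered from an additive invariant. The first step computes this invariant after one weighted blow-up, where $F$ takes the shape $z^m(f+z^kg+\cdots)$. Here we use the partition of the arc space that was applied to these functions by Artal, González Pérez, González Villa and León Cardenal~\cite{AGGL}. The contributions of the strata are not symmetric about the middle weight, so they do not count Jordan blocks. The second step regroups them by means of purity and Artin vanishing on the affine cone.

The paper is organized as follows. Section~\ref{sec:prelim} collects the facts on weights, nearby cycles and arcs that are needed. Section~\ref{sec:transversal} introduces transversal singularities, and \S\ref{sec:weights} computes the weight polynomial of their Milnor fibers. The general formula is proved in \S\ref{sec:main} and specialized to Lê-Yomdin singularities in \S\ref{sec:LY}, which also contains the applications. Finally, \S\ref{sec:comparison} compares the results with earlier ones.

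\renewcommand{\theequation}{\arabic{equation}}
\numberwithin{equation}{section}

\section{Weight polynomials, nearby cycles and arc spaces}\label{sec:prelim}

\subsection{Weight polynomials}
\mbox{}

We use Saito's algebraic mixed Hodge modules~\cite{Sai88,Sai90}. When a module has an automorphism of finite order, we extend scalars to $\CC$ and take eigenspaces. These keep their weight filtrations, and we still call them modules. By polarizability, the dual of a pure module is a Tate twist of its complex conjugate.

For a complex $K$ of modules on a variety and a subvariety $S$, put
\[
\w(S,K):=\sum_{i,j}(-1)^i\dim\Gr^W_jH^i_c(S,K)\,u^j,\qquad q:=u^2 .
\]
This is additive in $S$ and in $K$. We write $\w(S)$ for $K=\CC$, and we use the same symbol for graded mixed Hodge structures. For $r\geq0$ put
\[
\qn r:=\frac{u^r-u^{-r}}{u-u^{-1}} .
\]
The $\qn r$ with $r\geq1$ are linearly independent, and
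\begin{equation}\label{eq:qn}
u^{-s}+u\qn s=\qn{s+1},\qquad \qn{s+1}\qn{j+1}-\qn s\qn j=\qn{s+j+1}.
\end{equation}

The letters $\lambda,\nu,\zeta$ denote roots of unity. We set $\delta_\lambda=1$ if $\lambda=1$ and $\delta_\lambda=0$ otherwise; $\delta_{i,j}$ is the Kronecker symbol. Let $\cL_\lambda$ be the local system of rank one and weight zero on $\CC^*$ with monodromy $\lambda$. Then $\w(\CC^*,\cL_\lambda)=\delta_\lambda(q-1)$. On the torus $\TT=(\CC^*)^2$, with coordinates $(\alpha,\beta)$, put $\cL_{\lambda,\nu}:=\cL_\lambda\boxtimes\cL_\nu$.

\begin{lemma}\label{lem:jacobi}
Let $\epsilon(\lambda,\nu):=1-\delta_\lambda+\delta_\nu+\delta_{\lambda\nu}$. Then
\[
\w(\TT\cap\{\alpha+\beta=1\},\cL_{\lambda,\nu})=(q-1)(\delta_\nu+\delta_{\lambda\nu})-u^{\epsilon(\lambda,\nu)} .
\]
\end{lemma}

\begin{proof}
The curve is $\PP^1$ minus three points, and the local monodromies are $\lambda$, $\nu$ and $(\lambda\nu)^{-1}$. If all are trivial, both sides equal $q-2$. Otherwise only $H^1_c$ is nonzero, and it has dimension one. Its weight is $0$ if one local monodromy is trivial, and $1$ if none is.
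\end{proof}

\subsection{Nearby cycles and their primitive parts}\label{ssec:nearby}
\mbox{}

Let $\varphi$ be a nonzero regular function on a smooth connected variety $Z$ of dimension $n+1$. Put $Z_0=\varphi^{-1}(0)$ and let $\jmath:Z\setminus Z_0\to Z$ be the inclusion. We denote by $\psi_\varphi$ and $\phi_\varphi$ the nearby and vanishing cycles, without shift, and by $\psi_{\varphi,\lambda}$ and $\phi_{\varphi,\lambda}$ the generalized eigenspaces of the monodromy. If no argument is written, they are applied to the constant sheaf. Let $N$ be the logarithm of the unipotent part of the monodromy. The following facts are due to Saito~\cite[\S5]{Sai88}, \cite[\S2 and \S4.5]{Sai90}.

\begin{enumerate}[label=\rm(N\arabic*)]
\item\label{N1} If $M$ is pure of weight $\omega$, the weight filtrations of the modules $\psi_{\varphi,\lambda}M[-1]$ and $\phi_{\varphi,\lambda}M[-1]$ are the monodromy filtrations of $N$, centered at $\omega-1$ and $\omega-1+\delta_\lambda$ respectively. The two modules agree for $\lambda\neq1$.
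\item\label{N2} The sequence $0\to\CC_{Z_0}[n]\to\psi_{\varphi,1}[n]\to\phi_{\varphi,1}[n]\to0$ is exact. Its first term is $\ker N$, and $\Gr^W_n(\CC_{Z_0}[n])$ is the intersection complex $\IC_{Z_0}$.
\item\label{N3} If $M$ is a module on $Z\setminus Z_0$, the kernel of $\jmath_!M\to\jmath_{!*}M$ is the kernel of $N$ on $\psi_{\varphi,1}M[-1]$.
\end{enumerate}

For an isolated singularity with Milnor fiber $\cF$ and $n\geq1$, \ref{N1} gives
\begin{equation}\label{eq:jordan}
\w(H^\bullet(\cF)_\zeta)=\delta_\zeta+(-1)^nu^{n+\delta_\zeta}\sum_{r\geq1}J_r(\zeta)\qn r .
\end{equation}

\begin{defn}\label{def:P}
For $s\geq1$, the $s$-th \emph{primitive part} of $\phi_{\varphi,\lambda}[n]$ is its subquotient
\[
P_{s,\lambda}:=(\ker N\cap\im N^{s-1})/(\ker N\cap\im N^{s}).
\]
We also put $P_{0,\lambda}:=\jmath_{!*}\varphi^*\cL_\lambda^{-1}[n+1]$ for $\lambda\neq1$, and $P_{0,1}:=\IC_{Z_0}(-1)$.
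\end{defn}

\begin{lemma}\label{lem:P}
For $s\geq0$, the module $P_{s,\lambda}$ is pure of weight $n+1-s+\delta_\lambda$. In the Grothendieck group,
\[
\phi_{\varphi,\lambda}[n]=\sum_{s\geq1}\sum_{i=0}^{s-1}P_{s,\lambda}(-i),\qquad
\sum_{s\geq0}P_{s,\lambda}=
\begin{cases}
\jmath_!\varphi^*\cL_\lambda^{-1}[n+1]&\text{if }\lambda\neq1,\\
\CC_{Z_0}(-1)[n]&\text{if }\lambda=1.
\end{cases}
\]
\end{lemma}

\begin{proof}
Purity is clear for $s=0$. For $s\geq1$, purity and the first identity are the Lefschetz decomposition of the monodromy filtration in~\ref{N1}. For $\lambda\neq1$ the second identity follows from~\ref{N3}, because $\psi_{\varphi,1}(\varphi^*\cL_\lambda^{-1})=\psi_{\varphi,\lambda}$.

For $\lambda=1$, \ref{N2} shows that $N$ identifies $\phi_{\varphi,1}[n]$ with $(\im N)(-1)$, where $\im N\subset\psi_{\varphi,1}[n]$. Thus the $P_{s,1}(1)$, $s\geq0$, are the successive quotients of the filtration $\ker N\cap\im N^s$ of $\ker N=\CC_{Z_0}[n]$.
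\end{proof}

\subsection{Denef-Loeser zeta functions}
\mbox{}

Now let $Z$ be smooth of any dimension $e$. Let $\cC$ be the set of arcs whose $l$-jet lies in a given subvariety $\cC_l$ of the space of $l$-jets. Let $K$ be the extension by zero of a local system of rank one and finite order on a subvariety of $\cC_l$. We put $\int_{\cC}K:=q^{-le}\w(\cC_l,K)$, which does not change when $l$ is increased. The leading coefficient of a power series is denoted by $\ac$.

The next statement is the compatibility of motivic nearby cycles with the nearby cycles of Hodge modules, written for weight polynomials.

\begin{theorem}[{\cite[Theorem~4.2.1]{DL98}, \cite[Proposition~3.17]{GLM}}]\label{thm:DL}
Let $S$ be a subvariety of $\varphi^{-1}(0)$ and let $L$ be a local system of rank one and finite order on $S$. Let $\cC(l)$ be the set of arcs $\gamma$ with $\gamma(0)\in S$ and $\ord\varphi(\gamma)=l$. Then
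\[
\sum_{l\geq1}T^l\int_{\cC(l)}(\ac\varphi)^*\cL_\lambda^{-1}\otimes L
\]
is a rational function of $T$, regular at $T=\infty$, with value $-(q-1)\,\w(S,\psi_{\varphi,\lambda}\otimes L)$ there.
\end{theorem}

An \emph{exponential polynomial} on $\ZZ$ or $\ZZ^2$ is a finite sum of products of a polynomial and a character, with values in an algebraic closure of $\QQ(u)$.

\begin{lemma}\label{lem:cones}
\mbox{}
\begin{enumerate}[label=\rm(\arabic*)]
\item If $\sum_{l\geq1}A(l)T^l$ is rational and regular at $\infty$, then $A$ extends to an exponential polynomial on $\ZZ$, and the value at $\infty$ is $-A(0)$.
\item Let $A$ be an exponential polynomial on $\ZZ^2$ and $\sigma\subset\RR^2$ a relatively open rational cone. Let $\ell$ be an integral linear form that is positive on $\overline\sigma\setminus\{0\}$. Then $\sum_{\mathbf b\in\sigma\cap\ZZ^2}A(\mathbf b)T^{\ell(\mathbf b)}$ is rational, with value $(-1)^{\dim\sigma}A(0)$ at $\infty$.
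\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows by partial fractions. For the second, let $A(\mathbf b)=\xi^{\mathbf b}$ and let the $\mathbf v_i$ be integral generators of the rays of $\overline\sigma$. The series is a fraction with denominator $\prod_i(1-\xi^{\mathbf v_i}T^{\ell(\mathbf v_i)})$. Its numerator is the sum of $\xi^{\mathbf b}T^{\ell(\mathbf b)}$ over the integral points $\sum t_i\mathbf v_i$ with $0<t_i\leq1$, and only $\sum\mathbf v_i$ gives a term of top degree. So the expansion at $\infty$ is $(-1)^{\dim\sigma}+O(T^{-1})$, with coefficients that are Laurent polynomials in $\xi$. The general case follows by applying the operators $\xi_i\partial/\partial\xi_i$.
\end{proof}

\section{Transversal singularities}\label{sec:transversal}

Fix $n\geq1$ and positive integers $w_0,\dots,w_n$. Let $\CC^*$ act on $X=\CC^{n+1}$ by $z\cdot x=(z^{w_0}x_0,\dots,z^{w_n}x_n)$, and put $X^*=X\setminus\{0\}$. We consider a germ
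\[
F=f+g+h,
\]
where $f$ and $g$ are nonzero and weighted homogeneous of degrees $m\geq1$ and $d=m+k$, with $k\geq1$, and all monomials of $h$ have degree greater than~$d$. Put
\[
V:=X^*\cap\{f=0\},\qquad G:=X^*\cap\{g=0\},\qquad \Sigma:=X^*\cap\{df=0\}\subset V .
\]
Let $\rho:Y\to X^*$ be an equivariant embedded resolution of $V$ that is an isomorphism over $X^*\setminus V$. The components $E_i$ of $E=\rho^{-1}(V)$ define the usual strata $E_I^\circ$.

\begin{defn}\label{def:transversal}
The germ $F$ is \emph{transversal} if $\rho$ can be chosen so that the restriction of $g\circ\rho$ to each $E_I^\circ$ is a submersion at all points over $\Sigma\cap G$. It is a \emph{weighted Lê-Yomdin singularity} if $\Sigma\cap G=\emptyset$, and a \emph{Lê-Yomdin singularity} if in addition all the weights are~$1$.
\end{defn}

Weighted Lê-Yomdin singularities are transversal. If all the weights are $1$, Bertini's theorem shows that $F$ is transversal for any $f$ and a general $g$ of any degree $d>m$. From now on $F$ is transversal. We put
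\begin{equation}\label{eq:Phi}
\Phi(x,z):=F(z\cdot x)=z^mf(x)+z^d\tilde g(x,z),\qquad \tilde g(x,0)=g(x).
\end{equation}

\begin{lemma}
The germ $F$ has at most an isolated critical point.
\end{lemma}

\begin{proof}
Otherwise there are critical points $z_l\cdot x_l$ on $F^{-1}(0)$, with $0\neq z_l\to0$ and with $x_l$ converging on the unit sphere to a point $x$. At $(x_l,z_l)$ we have
\[
f+z^k\tilde g=0,\qquad df+z^kd_x\tilde g=0,
\]
so $x\in\Sigma$. Passing to a subsequence, we lift the $x_l$ to points of $Y$ converging to a point of some $E_I^\circ$, and we pull back both equations. Choose local coordinates with $f\circ\rho=\prod_{i\in I}y_i^{N_i}$.

If $g(x)\neq0$, evaluate the second equation on $y_i\partial_{y_i}$. Together with the first one, this gives $N_i\tilde g=y_i\partial_{y_i}\tilde g$, which fails in the limit. If $g(x)=0$, we may take $v=g\circ\rho$ as a further coordinate. Evaluation on $\partial_v$ gives $z^k(1+O(z))=0$, which is impossible.
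\end{proof}

By finite determinacy we may assume that $h$ is a polynomial. Then $\Phi$ is a regular function on $W:=X^*\times\CC$. We identify $X^*$ with $X^*\times\{0\}\subset W$. Working on $W$ avoids the quotient singularities of the weighted blow-up.

\begin{lemma}\label{lem:blowup}
We have $\w(X^*,\psi_{\Phi,\zeta})=(q-1)\,\w(H^\bullet(\cF)_\zeta)$.
\end{lemma}

\begin{proof}
Let $p:W\to B$ be the quotient by the action $t(x,z)=(t\cdot x,z/t)$. The map $(x,z)\mapsto z\cdot x$ induces the weighted blow-up $\pi:B\to X$, and $p^{-1}\pi^{-1}(0)=X^*$. Since $\pi$ is proper and an isomorphism over $X^*$, we have $H^\bullet(\cF)=H^\bullet(\pi^{-1}(0),\psi_{F\circ\pi})$.

Put $S_i=\{x_i=1\}\subset W$. Locally on $B$, the map $p$ is the quotient by $\mu_{w_i}$ of the projection $S_i\times\CC^*\to S_i$. The natural morphism
\[
Rp_!\psi_\Phi\longrightarrow\psi_{F\circ\pi}Rp_!\CC
\]
is therefore an isomorphism: for the projection this is the Künneth formula, and one takes invariants. Over $\{F\circ\pi\neq0\}$, the coordinate $z$ makes $p$ a trivial $\CC^*$-bundle. Hence the right-hand side is $\psi_{F\circ\pi}\otimes R\Gamma_c(\CC^*,\CC)$.
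\end{proof}

\section{The weight polynomial of the Milnor fiber}\label{sec:weights}

The goal of this section is the following formula. Its proof uses the stratification
\begin{equation}\label{eq:strata}
X^*=(X^*\setminus V)\sqcup(V\cap G)\sqcup(V\setminus G)
\end{equation}
and is completed at the end of the section.

\begin{prop}\label{prop:weights}
For every root of unity $\zeta$,
\begin{align*}
(q-1)\,\w(H^\bullet(\cF)_\zeta)={}&\w(X^*\setminus V,f^*\cL_\zeta^{-1})+\delta_\zeta(1-q)\,\w(V)\\
&-\sum_{\lambda\nu=\zeta}u^{\epsilon(\lambda,\nu)}\,\w(V\setminus G,\phi_{f,\lambda}\otimes g^*\cL_\nu^{-1}).
\end{align*}
\end{prop}

\subsection{The stratum $V\cap G$}
\mbox{}

\begin{lemma}\label{lem:VG}
We have $\w(V\cap G,\psi_{\Phi,\zeta})=\delta_\zeta(1-q)\,\w(V\cap G)$.
\end{lemma}

\begin{proof}
Let $\iota$ be the inclusion of $\{z\neq0\}$ in $W$. This open set contains $\{\Phi\neq0\}$, so there is a natural morphism $R\iota_*\CC|_{X^*}\to\psi_{\Phi,1}|_{X^*}$. Its source is $\CC\oplus\CC(-1)[-1]$. It is thus enough to show, for $x\in V\cap G$, that the map $z$ from the Milnor fiber of $\Phi$ at $(x,0)$ to $\CC^*$ is an isomorphism in cohomology.

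If $x\notin\Sigma$, then $z$ and $v=f+z^k\tilde g$ are independent coordinates and $\Phi=z^mv$, so the claim holds.

Let $x\in\Sigma$. Transversality gives $dg(x)\neq0$, so the corresponding claim holds for $\Phi_0:=z^d\tilde g$. The functions $\Phi$ and $\Phi_0$ agree on $V\times\CC$. Let $K$ be the extension by zero of the constant sheaf on $W\setminus(V\times\CC)$. It remains to prove that $\psi_\Phi K$ and $\psi_{\Phi_0}K$ have zero stalk at $(x,0)$.

By proper base change, this can be checked on $Y\times\CC$, at the points $(y,0)$ with $\rho(y)=x$. At such a point we have local coordinates in which $f\circ\rho$ is a monomial $\mathbf y^{\mathbf N}$, and $z$ and $v=\tilde g$ are two further coordinates. Then
\[
\Phi=z^m\mathbf y^{\mathbf N}+z^dv,\qquad \Phi_0=z^dv .
\]
Both polynomials are weighted homogeneous for some positive weights. In each case, the stalk is therefore the cohomology of the affine fiber over $1$ relative to its intersection with $\{\mathbf y^{\mathbf N}=0\}$. Solving for $v$ identifies this pair with $\CC^*\times(\CC^n,\{\mathbf y^{\mathbf N}=0\})$, whose cohomology vanishes.
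\end{proof}

\subsection{The stratum $V\setminus G$}
\mbox{}

We split the arcs according to the orders of the two terms of~\eqref{eq:Phi}, as in~\cite[\S2--3]{AGGL}. This type of partition goes back to~\cite{DL99}.

\begin{lemma}\label{lem:VminusG}
We have
\[
\w(V\setminus G,\psi_{\Phi,\zeta})=\delta_\zeta(1-q)\,\w(V\setminus G)
-\sum_{\lambda\nu=\zeta}u^{\epsilon(\lambda,\nu)}\,\w(V\setminus G,\phi_{f,\lambda}\otimes g^*\cL_\nu^{-1}).
\]
\end{lemma}

\begin{proof}
For $l\geq1$, let $\cX_l$ be the variety of $l$-jets $x(t)$ in $X^*$ with $x(0)\in V\setminus G$ and $\ord f(x(t))=l$. Consider the map
\[
\theta_l:\cX_l\to\TT,\qquad x(t)\mapsto\bigl(\ac f(x(t)),\,g(x(0))\bigr).
\]
The substitution $x(t)\mapsto c_2\cdot x(c_1t)$ multiplies $\theta_l$ by $(c_1^lc_2^m,c_2^d)$. So $\theta_l$ becomes a trivial fibration after this isogeny of $\TT$, and
\[
R^i\theta_{l!}\CC=\bigoplus_{\lambda,\nu}H^i_{l,\lambda,\nu}\otimes\cL_{\lambda,\nu}
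\]
with constant $H^i_{l,\lambda,\nu}$. Only pairs with $\lambda^m\nu^d=1$ occur. Since $d\neq m$, finitely many of these have a given product $\lambda\nu$.

Put $A_{\lambda,\nu}(l):=q^{-l(n+1)}\w(H^\bullet_{l,\lambda,\nu})$. The $l$-th coefficient of the series of Theorem~\ref{thm:DL}, for $\varphi=f$, $S=V\setminus G$ and $L=g^*\cL_\nu^{-1}$, is $(q-1)^2A_{\lambda,\nu}(l)$. By Lemma~\ref{lem:cones}(1), $A_{\lambda,\nu}$ is an exponential polynomial and
\begin{equation}\label{eq:B}
(q-1)A_{\lambda,\nu}(0)=B_{\lambda,\nu}:=\w(V\setminus G,\psi_{f,\lambda}\otimes g^*\cL_\nu^{-1}).
\end{equation}

For $a,l\geq1$, let $\cC_{a,l}$ be the set of arcs $(x(t),z(t))$ in $W$ with origin in $V\setminus G$, $\ord z=a$ and $\ord f(x(t))=l$. Put $c=\ac z$. The two terms of~\eqref{eq:Phi} have orders $ma+l$ and $da$, and leading coefficients
\[
\alpha=c^m\ac f(x(t)),\qquad \beta=c^dg(x(0)).
\]
Thus $(\alpha,\beta)=\theta_l(c\cdot x(t))$. Let $K$ be any of the sheaves on $\TT$ used below. Replacing $x(t)$ by $c\cdot x(t)$ and using the projection formula, we get
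\[
\int_{\cC_{a,l}}(\alpha,\beta)^*K=(q-1)q^{-a}\sum_{\lambda,\nu}A_{\lambda,\nu}(l)\,\w(\TT,K\otimes\cL_{\lambda,\nu}).
\]
Multiply by $T^{\ell(a,l)}$ and sum over a cone $\sigma$ as in Lemma~\ref{lem:cones}(2). By~\eqref{eq:B}, the value at $T=\infty$ is
\begin{equation}\label{eq:value}
(-1)^{\dim\sigma}\sum_{\lambda,\nu}B_{\lambda,\nu}\,\w(\TT,K\otimes\cL_{\lambda,\nu}).
\end{equation}
We now compute the value at $\infty$ of the series of Theorem~\ref{thm:DL} for $\Phi$, $\zeta$, $S=V\setminus G$ and $L=\CC$. There are four kinds of arcs.

\smallskip
\noindent\emph{Case $l<ka$.} Here $\ord\Phi=ma+l$ and $\ac\Phi=\alpha$. Formula~\eqref{eq:value} with $K=\alpha^*\cL_\zeta^{-1}$ gives $(q-1)^2B_{\zeta,1}$.

\smallskip
\noindent\emph{Case $l=ka$ and $\alpha+\beta\neq0$.} Here $\ord\Phi=da$, and $K$ is $(\alpha+\beta)^*\cL_\zeta^{-1}$ extended by zero. The set $\TT\cap\{\alpha+\beta\neq0\}$ is the product of $\CC^*$ and the curve of Lemma~\ref{lem:jacobi}. So the contribution is
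\[
-(q-1)\sum_{\lambda\nu=\zeta}B_{\lambda,\nu}\bigl((q-1)(\delta_\nu+\delta_\zeta)-u^{\epsilon(\lambda,\nu)}\bigr).
\]

\noindent\emph{Case $l=ka$ and $\alpha+\beta=0$.} Write $z(t)=\sum z_it^i$. For $i\geq1$, the coefficient of $t^{da+i}$ in $\Phi$ is $(m\alpha+d\beta)z_{a+i}/c$ plus a function of $x(t),z_a,\dots,z_{a+i-1}$. Since $m\alpha+d\beta=k\beta\neq0$, these coefficients can replace the $z_{a+i}$ as coordinates. The series is therefore the one for $K=\CC_{\{\alpha+\beta=0\}}$ and $\ell=da$, multiplied by
\[
\w(\CC^*,\cL_\zeta^{-1})\sum_{i\geq1}q^{-i}T^i .
\]
This factor has value $-\delta_\zeta(q-1)$ at $\infty$. The contribution is $\delta_\zeta(q-1)^2\sum_{\lambda\nu=1}B_{\lambda,\nu}$.

\smallskip
\noindent\emph{Case $ka<l\leq\infty$.} Here $\ord\Phi=da$ and $\ac\Phi=\beta$. We integrate $T^{da}\beta^*\cL_\zeta^{-1}$ with no condition on $l$, and subtract the parts $l<ka$ and $l=ka$. By~\eqref{eq:value}, these two parts have opposite values at $\infty$. The series without condition is
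\[
\w(V\setminus G,g^*\cL_\zeta^{-1})\sum_{a\geq1}(q-1)q^{-a}T^{da},
\]
so the contribution is $-(q-1)\,\w(V\setminus G,g^*\cL_\zeta^{-1})$.

\smallskip
Adding the four contributions and dividing by $-(q-1)$, we obtain
\[
\w(V\setminus G,\psi_{\Phi,\zeta})=\w(V\setminus G,g^*\cL_\zeta^{-1})-\sum_{\lambda\nu=\zeta}u^{\epsilon(\lambda,\nu)}B_{\lambda,\nu}.
\]
In the Grothendieck group, $\psi_{f,\lambda}=\phi_{f,\lambda}+\delta_\lambda\CC_V$. Since $\epsilon(1,\zeta)=2\delta_\zeta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
An arc in $W$ with origin in $X^*\setminus V$ has $\ord\Phi=ma$ and $\ac\Phi=f(c\cdot x(0))$, where $a=\ord z$ and $c=\ac z$. The series of Theorem~\ref{thm:DL} for this stratum is
\[
\w(X^*\setminus V,f^*\cL_\zeta^{-1})\sum_{a\geq1}(q-1)q^{-a}T^{ma}.
\]
Hence $\w(X^*\setminus V,\psi_{\Phi,\zeta})=\w(X^*\setminus V,f^*\cL_\zeta^{-1})$. Add the other two strata of~\eqref{eq:strata}, given by Lemmas~\ref{lem:VG} and~\ref{lem:VminusG}, and apply Lemma~\ref{lem:blowup}.
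\end{proof}

\section{The Jordan form for transversal singularities}\label{sec:main}

From now on, $P_{s,\lambda}$ denotes the modules of Definition~\ref{def:P} for the function $f$ on $X^*$. For $s\geq1$ they are supported on $\Sigma$. All of them are \emph{conic}, by which we mean constructible for a $\CC^*$-invariant stratification.

\subsection{Pure modules on a cone}
\mbox{}

For a pure conic module $P$ on $X^*$ and $j\geq0$, put
\[
b_j(P):=\dim H^{-1-j}(X^*,P),\qquad \mathsf p(P):=\sum_{j\geq0}(-1)^jb_j(P)\qn{j+1}.
\]
The next lemma is the standard purity argument for a contracting action.

\begin{lemma}\label{lem:pure}
If $P$ has weight $\omega$, then $\dim H_c^{-j}(X^*,P)=b_j(P)$ for $j\geq0$, and
\[
\w(X^*,P)=-u^{\omega-1}(q-1)\,\mathsf p(P).
\]
\end{lemma}

\begin{proof}
Let $M$ be the intermediate extension of $P$ to $X$. Since $M$ is conic, $H^i(X,M)$ equals the stalk $\mathcal H^i(M)_0$. The former has weights $\geq\omega+i$ and the latter has weights $\leq\omega+i$, so this space is pure. It vanishes for $i\geq0$ and equals $H^i(X^*,P)$ for $i<0$. The same applies to the dual of $M$, so $H^i_c(X,M)=0$ for $i\leq0$.

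For $j\geq0$, the exact sequence of the pair $(X,\{0\})$ now gives $H_c^{-j}(X^*,P)\cong\mathcal H^{-1-j}(M)_0$. This space has dimension $b_j(P)$ and weight $\omega-1-j$. The space $H_c^{j+1}(X^*,P)$ is dual to $H^{-1-j}$ of the dual of $P$, so it has dimension $b_j(P)$ and weight $\omega+1+j$. Therefore
\[
\w(X^*,P)=u^\omega\sum_{j\geq0}(-1)^jb_j(P)(u^{-1-j}-u^{1+j}).\qedhere
\]
\end{proof}

The action of $\CC^*$ shows that the sheaves $R^ig_!P_{s,\lambda}$ are local systems over $\CC^*$.

\begin{notation}\label{not:bc}
For $s,j\geq0$, put $b_{s,j}(\lambda):=b_j(P_{s,\lambda})$. This number depends only on $f$, and we set it equal to $0$ for $s<0$. For $s\geq1$, put
\[
c_s(\lambda,\nu):=\sum_i(-1)^{i+1}\bigl(\text{multiplicity of $\nu$ in the monodromy of }R^ig_!P_{s,\lambda}|_{\CC^*}\bigr).
\]
\end{notation}

\begin{lemma}\label{lem:tail}
Let $s\geq1$, and let $P=P_{s,\lambda}$ have weight $\omega$. Then
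\[
\w(V\setminus G,P\otimes g^*\cL_\nu^{-1})=-u^{\omega-1}(q-1)\,\Gamma_{s,\lambda,\nu},
\]
where $\Gamma_{s,\lambda,\nu}=c_s(\lambda,\nu)$ if $\nu\neq1$, and
\[
u\,\Gamma_{s,\lambda,1}=u\,\mathsf p(P)+c_s(\lambda,1)-\sum_{j\geq0}(-1)^jb_{s,j}(\lambda)\bigl(1+\qn j\bigr).
\]
\end{lemma}

\begin{proof}
Define $\Gamma=\Gamma_{s,\lambda,\nu}$ by the first equality. The weight graded pieces of $R^ig_!P$ are polarizable variations of Hodge structure on $\CC^*$ with quasi-unipotent monodromy. By semisimplicity and the theorem of the fixed part, they are sums of constant objects tensored with the $\cL_{\nu'}$. The Leray spectral sequence of $g$ then shows that $\Gamma$ is a Laurent polynomial and that
\begin{equation}\label{eq:atone}
\Gamma|_{u=1}=c_s(\lambda,\nu).
\end{equation}

Next we claim that $\phi_gP=0$. The complex $\psi_f$ is the direct image under $\rho$ of a complex constructible for the strata $E_I^\circ$. Over a neighborhood of $\Sigma\cap G$, the function $g\circ\rho$ is a submersion on all strata. Hence $\phi_g\psi_f=0$ near $\Sigma\cap G$. The claim follows because $\phi_g[-1]$ is exact and $P$ is a subquotient of $\psi_f[n]$ supported on~$\Sigma$. In particular $\psi_gP=P|_G$, with trivial monodromy.

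We shall also use Artin vanishing on the affine variety $X^*\setminus G$: the groups $H^i_c$ of any perverse sheaf vanish for $i<0$.

Suppose $\nu\neq1$. The unipotent nearby cycles of $P\otimes g^*\cL_\nu^{-1}$ along $g$ vanish. By~\ref{N3}, its extension by zero $P'$ to $X^*$ is the intermediate extension, which is pure of weight $\omega$. Lemma~\ref{lem:pure} gives $\Gamma=\mathsf p(P')$, and Artin vanishing gives $b_j(P')=0$ for $j\geq1$. So $\Gamma$ is constant, and~\eqref{eq:atone} gives its value.

Suppose $\nu=1$. By~\ref{N1}, $Q:=P|_G[-1]=\psi_gP[-1]$ is pure of weight $\omega-1$. Additivity and Lemma~\ref{lem:pure} give
\[
u\,\Gamma=u\,\mathsf p(P)+\mathsf p(Q).
\]
By Artin vanishing, the restriction $H_c^{-j}(X^*,P)\to H_c^{1-j}(X^*,Q)$ is bijective for $j\geq2$. Thus $b_{j-1}(Q)=b_j(P)$ for $j\geq2$, and
\[
\mathsf p(Q)=v-\sum_{j\geq0}(-1)^jb_j(P)\qn j,\qquad v:=b_0(Q)-b_1(P).
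\]
Setting $u=1$ and using~\eqref{eq:atone}, we find $v=c_s(\lambda,1)-\sum_j(-1)^jb_j(P)$.
\end{proof}

\subsection{Description of the Jordan blocks}
\mbox{}

\begin{theorem}\label{thm:main}
Let $F=f+g+h$ be a transversal germ on $\CC^{n+1}$. For every root of unity $\zeta$ and every $r\geq1$,
\[
J_r(\zeta)=\sum_{\lambda\nu=\zeta}c_r(\lambda,\nu)+\sum_{j\geq0}(-1)^j\bigl(b_{r-1-j,j}(\zeta)-b_{r,j}(\zeta)\bigr)+(-1)^n\delta_\zeta\,\delta_{r,n}.
\]
\end{theorem}

\begin{proof}
We evaluate the terms of Proposition~\ref{prop:weights}. Put $\mathsf p_s=\mathsf p(P_{s,\zeta})$ and $\kappa=(-1)^n(q-1)u^{n+\delta_\zeta}$.

For $\zeta=1$, the first two terms add up to $q^{n+1}-1-q\,\w(V)$. So, for every $\zeta$, Lemmas~\ref{lem:P} and~\ref{lem:pure} show that their sum is
\[
\delta_\zeta(q^{n+1}-1)+(-1)^{n+1}\sum_{s\geq0}\w(X^*,P_{s,\zeta})=\delta_\zeta(q^{n+1}-1)+\kappa\sum_{s\geq0}u^{-s}\mathsf p_s .
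\]
We have $1+q+\dots+q^{s-1}=u^{s-1}\qn s$. Hence Lemmas~\ref{lem:P} and~\ref{lem:tail} give, for $\lambda\nu=\zeta$,
\[
-u^{\epsilon(\lambda,\nu)}\,\w(V\setminus G,\phi_{f,\lambda}\otimes g^*\cL_\nu^{-1})=\kappa\,u^{\delta_\nu}\sum_{s\geq1}\qn s\,\Gamma_{s,\lambda,\nu}.
\]
Compare with~\eqref{eq:jordan} and use $q+\dots+q^n=u^{n+1}\qn n$. After division by $\kappa$,
\[
\sum_{r\geq1}J_r(\zeta)\qn r=(-1)^n\delta_\zeta\qn n+\sum_{s\geq0}u^{-s}\mathsf p_s+\sum_{s\geq1}\qn s\Bigl(u\,\Gamma_{s,\zeta,1}+\sum_{\lambda\nu=\zeta,\ \nu\neq1}c_s(\lambda,\nu)\Bigr).
\]
Substitute the value of $u\,\Gamma_{s,\zeta,1}$. By~\eqref{eq:qn}, the coefficient of $(-1)^jb_{s,j}(\zeta)$ becomes
\[
(u^{-s}+u\qn s)\qn{j+1}-\qn s\bigl(1+\qn j\bigr)=\qn{s+j+1}-\qn s .
\]
This also holds for $s=0$, because $\qn0=0$. Therefore
\begin{align*}
\sum_{r\geq1}J_r(\zeta)\qn r={}&(-1)^n\delta_\zeta\qn n+\sum_{s\geq1}\sum_{\lambda\nu=\zeta}c_s(\lambda,\nu)\qn s\\
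&+\sum_{s,j\geq0}(-1)^jb_{s,j}(\zeta)\bigl(\qn{s+j+1}-\qn s\bigr),
\end{align*}
and we compare the coefficients of $\qn r$.
\end{proof}

\begin{remark}\label{rem:c}
Along the loop $e^{2\pi i\tau}\cdot x$, $0\leq\tau\leq1$, the values of $f$ and $g$ turn $m$ and $d$ times around $0$. Hence the monodromy $A$ of $R^ig_!P_{s,\lambda}$, $s\geq1$, satisfies $A^d=\lambda^{-m}$. So only the $\lambda$ with $\lambda^k=\zeta^{m+k}$ contribute to the first sum in Theorem~\ref{thm:main}.

If all the weights are $1$, then $\mu_d$ acts freely on $g^{-1}(1)$, so the alternating traces of $A,\dots,A^{d-1}$ vanish. In that case
\[
c_s(\lambda,\nu)=-\tfrac1d\,\chi\bigl(g^{-1}(1),P_{s,\lambda}\bigr)\qquad\text{whenever }\lambda^m\nu^d=1 .
\]
\end{remark}

\begin{example}
Take all weights equal to $1$, $n\geq2$, $f=f_0^e$ with $e\geq2$, and $g$ general. Assume that $f_0$ defines a smooth projective hypersurface with primitive middle Betti number $b$. Let $\zeta^e=1$, $\zeta\neq1$. Then $P_{0,\zeta}=\CC_{X^*}[n+1]$, $P_{1,\zeta}=\CC_V[n]$, and $P_{s,\lambda}=0$ for $s\geq2$ and all $\lambda$. The nonzero $b_{s,j}(\zeta)$ are among $b_{0,n}=b_{1,n-1}=1$ and $b_{1,0}=b$. The first two cancel in $J_{n+1}(\zeta)$. Hence $J_2(\zeta)=b$, and there are no larger blocks for~$\zeta$.
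\end{example}

\begin{example}
Take all weights equal to $1$, $f=(x_0\cdots x_n)^2$ and $g$ general. For $0\leq s\leq n$, the module $P_{s,-1}$ is the sum of the shifted constant sheaves on the coordinate subspaces of codimension $s$. Thus $b_{s,n-s}(-1)=\binom{n+1}{s}$, and
\[
J_{n+1}(-1)=\sum_{s=0}^n(-1)^{n-s}\binom{n+1}{s}=1 .
\]
This is the block of maximal size in Malgrange's example~\cite{Mal}.
\end{example}

\section{The Jordan form for Lê-Yomdin singularities}\label{sec:LY}

In this section $n\geq2$ and $\Sigma\cap G=\emptyset$. Then $\Sigma$ is a finite union of orbits, and $\phi_f[n]=\mathcal H[1]$ on $X^*$ for a local system $\mathcal H$ on $\Sigma$. The fiber of $g_*\mathcal H$ at $1$ is
\[
H=\bigoplus_{x\in\Sigma\cap g^{-1}(1)}H_x,
\]
where $H_x$ is the vanishing cohomology of the isolated singularity of $f|_{g^{-1}(1)}$ at~$x$. Two commuting operators act on $H$: the sum $T$ of the local monodromies, and the monodromy $A$ of $g_*\mathcal H$. They satisfy $T^mA^d=1$.

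Let $H_{\lambda,\nu}$ be the joint generalized eigenspaces of $(T,A)$. By definition, $c_s(\lambda,\nu)$ is the number of Jordan blocks of size $s$ of $T$ on $H_{\lambda,\nu}$. Finally, put
\[
a(\zeta):=\dim H^{n-1}(f^{-1}(1),\CC)_\zeta .
\]

\subsection{Arbitrary weights}
\mbox{}

\begin{theorem}\label{thm:WLY}
Let $F$ be a weighted Lê-Yomdin singularity on $\CC^{n+1}$, $n\geq2$. For every root of unity $\zeta$ and every $r\geq2$,
\begin{equation}\label{eq:WLY}
J_r(\zeta)=\sum_{\lambda\nu=\zeta,\ \nu\neq1}c_r(\lambda,\nu)+c_{r-1}(\zeta,1)-\delta_{r,2}\,a(\zeta).
\end{equation}
The number $J_1(\zeta)$ is determined by
\begin{equation}\label{eq:char}
\sum_{r\geq1}rJ_r(\zeta)=\sum_{\lambda\nu=\zeta}\dim H_{\lambda,\nu}+\dim H^n(f^{-1}(1),\CC)_\zeta-a(\zeta).
\end{equation}
\end{theorem}

\begin{proof}
For $s\geq1$, the complex $P_{s,\zeta}[-1]$ is a semisimple local system on $\Sigma$. Hence $b_{s,0}(\zeta)=c_s(\zeta,1)$, and $b_{s,j}(\zeta)=0$ for $j\geq1$. For $r\geq2$, Theorem~\ref{thm:main} becomes
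\begin{equation}\label{eq:reduced}
J_r(\zeta)=\sum_{\lambda\nu=\zeta,\ \nu\neq1}c_r(\lambda,\nu)+c_{r-1}(\zeta,1)+(-1)^{r-1}b_{0,r-1}(\zeta)+(-1)^n\delta_\zeta\delta_{r,n}.
\end{equation}

It remains to compute $b_{0,j}(\zeta)$ for $j\geq1$. Put $U=X^*\setminus V$, and let $\jmath$ be its inclusion in $X^*$. Let $M$ be the perverse sheaf $R\jmath_*f^*\cL_\zeta^{-1}[n+1]$ if $\zeta\neq1$, and the quotient of this sheaf by $\CC_{X^*}[n+1]$ if $\zeta=1$. By the dual of Lemma~\ref{lem:P}, $P_{0,\zeta}$ is a subobject of $M$, and the quotient is a local system on $\Sigma$ placed in degree $-1$. The quotient has no cohomology in degrees $\leq-2$. Since $X^*$ has the homotopy type of $S^{2n+1}$, we get
\[
b_{0,j}(\zeta)=\dim H^{-1-j}(X^*,M)=\dim H^{n-j}(U,f^*\cL_\zeta^{-1})-\delta_\zeta\delta_{j,n}\qquad(j\geq1).
\]
The monodromy of $f:U\to\CC^*$ has finite order, so the Wang sequence gives
\[
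\dim H^i(U,f^*\cL_\zeta^{-1})=\dim H^i(f^{-1}(1))_\zeta+\dim H^{i-1}(f^{-1}(1))_\zeta .
\]
The critical locus of $f$ has dimension at most one. By the theorem of Kato and Matsumoto~\cite{KM}, the reduced cohomology of $f^{-1}(1)$ vanishes in degrees $\leq n-2$. Therefore
\[
b_{0,j}(\zeta)=\delta_{j,1}\,a(\zeta)+\delta_\zeta\delta_{j,n-1}\qquad(j\geq1).
\]
The second summand cancels the last term of~\eqref{eq:reduced}, which proves~\eqref{eq:WLY}.

For~\eqref{eq:char}, divide Proposition~\ref{prop:weights} by $q-1$ and set $u=1$. The first term gives the Euler characteristic of $H^\bullet(f^{-1}(1))_\zeta$. The second one vanishes, because $\chi(V)=0$. The last one gives $(-1)^n\sum_{\lambda\nu=\zeta}\dim H_{\lambda,\nu}$.
\end{proof}

\subsection{Weights equal to one, and applications}
\mbox{}

Assume now that all the weights are $1$, and let $C\subset\PP^n$ and $j_r(\lambda)$ be as in the Introduction. Note that $a(\zeta)=0$ unless $\zeta^m=1$.

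\begin{cor}\label{cor:LY}
Formula~\eqref{eq:intro} holds for every Lê-Yomdin singularity with $n\geq2$.
\end{cor}

\begin{proof}
The orbits in $\Sigma$ are the punctured lines over the points of $\Sing C$. On each of them $g$ is a cyclic covering of degree $d$, and the monodromy of $\mathcal H$ is the $(-m)$-th power of the local monodromy of $C$. Thus $H$ is obtained from the sum of the local vanishing cohomologies of $C$ by adjoining a $d$-th root $A$ of $T^{-m}$. It follows that $c_s(\lambda,\nu)$ equals $j_s(\lambda)$ if $\lambda^m\nu^d=1$, and $0$ otherwise. Apply~\eqref{eq:WLY}.
\end{proof}

\begin{cor}\label{cor:finite}
The monodromy of a Lê-Yomdin singularity with $n\geq2$ has finite order if and only if
\begin{enumerate}[label=\rm(\alph*)]
\item every singular point of $C$ has monodromy of finite order, and
\item $a(\zeta)=j_1(\zeta)$ for every $m$-th root of unity $\zeta$.
\end{enumerate}
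In particular, this property depends only on the tangent cone.
\end{cor}

\begin{proof}
Apply~\eqref{eq:intro} to $f$ plus a general form of degree $m+1$. For $\zeta^m=1$ it gives $j_1(\zeta)-a(\zeta)=J_2(\zeta)\geq0$. So all the terms of~\eqref{eq:intro} are nonnegative, for every $k$. Moreover, for each $\lambda$ there is $\zeta\neq\lambda$ with $\zeta^{m+k}=\lambda^k$. Hence the $J_r(\zeta)$ with $r\geq2$ all vanish exactly when (a) and (b) hold.
\end{proof}

\begin{cor}\label{cor:zariski}
Let $F$ and $F'$ be Lê-Yomdin singularities with the same $n\geq2$, $m$ and $k$. Assume that their projectivized tangent cones have the same local topological types of singularities. Then the monodromies of $F$ and $F'$ have the same characteristic polynomial, and they are conjugate over $\CC$ if and only if $a(\zeta)=a'(\zeta)$ for all $\zeta$. If these numbers differ, the embedded topological types differ.
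\end{cor}

\begin{proof}
The numbers $j_r(\lambda)$ agree, and so do the Euler characteristics of the complements of the two hypersurfaces in $\PP^n$. We have
\[
\dim H^n(f^{-1}(1))_\zeta-a(\zeta)=(-1)^n\bigl(\chi(\PP^n\setminus C)-\delta_\zeta\bigr)
\]
if $\zeta^m=1$, and the left side is zero otherwise. So~\eqref{eq:char} is the same for both germs, and the second assertion follows from~\eqref{eq:intro}. The Jordan form is an invariant of the embedded topological type, which gives the last assertion.
\end{proof}

\begin{example}
Let $f_0$ and $f_0'$ define plane sextics whose only singularities are six ordinary cusps, lying on a conic for $f_0$ and not for $f_0'$. The space $H^1$ of the Milnor fiber has eigenvalues $e^{\pm\pi i/3}$ for $f_0$, and it is zero for $f_0'$; see~\cite{Lib,Ran}. For $n=2$ and any $k$, we get $J_2(e^{\pi i/3})=5$ in the first case and $J_2(e^{\pi i/3})=6$ in the second.

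For $n>2$, add $x_3^6+\dots+x_n^6$ to both forms. The local singularities still agree. By the join theorem~\cite{Oka}, the space $H^{n-1}$ of the Milnor fiber has dimension $2\cdot5^{n-2}$ in the first case and $0$ in the second. So Corollary~\ref{cor:zariski} applies for every $n\geq2$ and every $k\geq1$.
\end{example}

\section{Comparison with previous works}\label{sec:comparison}

\subsection{Previous works on surfaces}
\mbox{}

Let $n=2$. The local Jordan blocks have size at most two, and $j_2(1)=0$. The number $a(\zeta)$ is the multiplicity of $\zeta$ as a root of the Alexander polynomial of $C$~\cite{Ran}. For $k=1$ the sum in~\eqref{eq:intro} is $j_r(\zeta^{m+1})$ if $\zeta^m\neq1$, and it is empty if $\zeta^m=1$. This is the case treated by Artal~\cite{Artal}.

Suppose that $C$ has $e$ irreducible components, and $e_x$ branches at a point~$x$. For $\zeta=1$ and any $k$, formula~\eqref{eq:intro} reads
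\[
J_2(1)=\sum_{x\in\Sing C}(e_x-1)-(e-1)+\sum_{\lambda^k=1}j_2(\lambda).
\]
This is the number computed by Martín-Morales~\cite{MM15} from a $\QQ$-resolution. The last sum, which vanishes for $k=1$, comes from local Jordan blocks with other eigenvalues.

\subsection{Previous works on series of singularities}
\mbox{}

Formula~\eqref{eq:char} is of the type found by Siersma~\cite{Siersma}; for weights equal to one it is also in~\cite{GZLM}. It is included only to complete the Jordan form. The spectrum of a Yomdin series is given by Saito's proof of Steenbrink's conjecture~\cite{Sai91}, and spectral pairs of series of plane curves were studied by Némethi and Steenbrink~\cite{NS}.

Guibert, Loeser and Merle~\cite{GLM} proved a motivic formula for $f+g^N$, with $N$ large and with no condition on the critical locus of $f$. Proposition~\ref{prop:weights} is a statement of the same kind, in which the homogeneity of $f$ and $g$ allows every $k\geq1$. What is added here is its conversion into Theorems~\ref{thm:main} and~\ref{thm:WLY}.

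Reading Jordan blocks from a motivic Milnor fiber is the method of Matsui and Takeuchi~\cite{MT} for Newton non-degenerate singularities. Formulas that combine local monodromies with a global correction, as~\eqref{eq:intro} does, were obtained for the monodromy at infinity by García López and Némethi~\cite{GN}.

\end{document}
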